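# Optimal free boundary regularity for one-phase problems with arbitrary degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-phase Bernoulli problem for $\mathcal H(x,\nabla u)F(x,D^2u)=f$ in $\mathbb R^n$, with no growth condition on $\mathcal H$ and no convexity or homogeneity condition on $F$. If the Bernoulli datum is $C^{0,\beta}$, flat free boundaries are $C^{1,\beta}$ whenever $\beta$ is below the interior regularity exponent of uniformly elliptic equations in dimension $n-1$. This threshold is optimal in every dimension. For $n\le3$ and smoother data, flat free boundaries are $C^{2,\gamma}$ for every uniformly elliptic $F$, which is false for $n\ge6$. The same regularity holds for Lipschitz free boundaries and for free boundaries that are flat from the zero side only.

**Keywords:** free boundary regularity, degenerate operators, one-phase problems, optimal exponents.

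**MSC:** 35B65, 35J60, 35J70, 35R35.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\geq2$. We consider non-negative viscosity solutions of

$$
\begin{cases}\mathcal H(x,\nabla u)F(x,D^2u)=f(x)&\text{in }\Omega^+(u):=\{u>0\},\\ |\nabla u|=Q(x)&\text{on }\mathfrak F(u):=\partial\Omega^+(u)\cap\Omega.\end{cases}\tag{1.1}
$$

Da Silva, Rampasso, Ricarte and Vivas [DRRV] treated the case where $\mathcal H$ is comparable to $|\xi|^p+\mathfrak a(x)|\xi|^q$. Their main theorem states that flat free boundaries are $C^{1,\beta}$ when $Q\in C^{0,\alpha}$. The exponent is not identified, and their proof gives $\beta\le\alpha/2$. We determine the optimal threshold for $\beta$, under weaker hypotheses, and obtain second order regularity without convexity in three dimensions.

The closest earlier work is the following.

1. *Linear equations.* The theory goes back to Alt and Caffarelli [AC] and Caffarelli [C1, C2]. De Silva [D] introduced the improvement of flatness scheme that we follow.

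2. *Fully nonlinear, uniformly elliptic equations.* Wang [W] and Feldman [Fe] treated Lipschitz free boundaries for homogeneous operators. De Silva, Ferrari and Salsa [DFS] proved $C^{1,\gamma}$ regularity of flat free boundaries for general $F$ and some small $\gamma$. Their Lipschitz theorem requires $F$, or its blow-up limit, to be homogeneous. The Liouville theorem used in [DRRV] is quoted from that paper. Carducci and Velichkov [CV] obtained $C^{2,\gamma}$ regularity by a quadratic improvement of flatness. To our knowledge, the existing second order results for non-smooth $F$ rest on convexity or concavity.

3. *Degenerate equations.* Besides [DRRV], see [LR] for $|\nabla u|^pF(D^2u)$, [FL] for the $p(x)$-Laplacian, and [GMM] for Lipschitz estimates.

### 1.1. Assumptions and main results

Fix $0<\lambda\le\Lambda$ and let $\mathscr P^\pm$ be the corresponding Pucci operators. Let $\mathcal E_d$ be the set of $G:\mathrm{Sym}(d)\to\mathbb R$ such that

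$$G(0)=0,\qquad \mathscr P^-(X-Y)\le G(X)-G(Y)\le\mathscr P^+(X-Y).$$

Let $\mathcal E_d^c$ consist of its convex and its concave elements. Throughout, $\mathcal H\ge0$ and $f$ is bounded. We use the following assumptions.

- **(A1) (Ellipticity)** $F(x,\cdot)\in\mathcal E_n$ for every $x$.
- **(A2) (Positivity near the Bernoulli slope)** $\mathcal H(x,\xi)\ge h_0>0$ for $\frac12\le|\xi|\le2$.
- **(A3) (Arbitrary degeneracy law)** $\mathcal H(x,\xi)\ge h(t)>0$ for $|\xi|\ge t$, for every $t>0$.

Condition (A3) implies (A2). It holds for the operators of [DRRV], and also for laws such as $e^{-1/|\xi|}$. Condition (A2) further allows singular laws, and laws vanishing on open sets. We put

$$\Theta_F(B_r):=\sup_{x,y\in B_r,\ X\ne0}\frac{|F(x,X)-F(y,X)|}{\|X\|}.$$

Let $\alpha_d=\alpha_d(\lambda,\Lambda)$ be the supremum of those $\sigma\in(0,1)$ for which an estimate

$$\|g\|_{C^{1,\sigma}(B_{1/2})}\le C\|g\|_{L^\infty(B_1)}$$

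holds for all $G\in\mathcal E_d$ and all solutions of $G(D^2g)=0$ in $B_1\subset\mathbb R^d$. Then $\alpha_d>0$ and $\alpha_1=\alpha_2=1$. We speak of the *convex case* if $F(x,\cdot)\in\mathcal E^c_n$ for all $x$. Set

$$\alpha_*:=1\ \text{ in the convex case},\qquad\alpha_*:=\alpha_{n-1}\ \text{ otherwise.}$$

In particular, $\alpha_*=1$ for every $F$ when $n\le3$.

We call $u$ *$\varepsilon$-flat in the direction $e$*, where $|e|=1$, if $(x\cdot e-\varepsilon)^+\le u\le(x\cdot e+\varepsilon)^+$ in $B_1$. Balls in $\mathbb R^{n-1}$ are written $B'_r$.

**Theorem 1.1 (Flatness implies optimal $C^{1,\beta}$).** *Let $0<\beta<\alpha_*$. There are $\bar\varepsilon,C>0$, depending only on $n,\lambda,\Lambda,\beta$, with the following property. Let $u$ solve (1.1) in $B_1$ under (A1) and (A2), with $Q(0)=1$ and $\Theta_F(B_1)\le\bar\varepsilon$. Suppose that, for some $0<\varepsilon\le\bar\varepsilon$,*

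$$u\text{ is $\varepsilon$-flat in the direction }e_n,\qquad \sup_{B_1}|f|\le h_0\varepsilon,\qquad[Q]_{C^{0,\beta}(B_1)}\le\varepsilon.\tag{1.2}$$

*Then $\Omega^+(u)=\{x_n>\varphi(x')\}$ in $B_1\cap\{|x'|<\frac12\}$, where*

$$\|\varphi\|_{C^{1,\beta}(B'_{1/2})}\le C\varepsilon .$$

*Moreover $u\in C^1(\overline{\Omega^+(u)}\cap B_{1/4})$ and, with $\nu$ the inner unit normal,*

$$|\nabla u(x)-Q(z)\nu(z)|\le C\varepsilon|x-z|^\beta\quad\text{for }x\in\Omega^+(u)\cap B_{1/4},\ z\in\mathfrak F(u)\cap B_{1/4}.\tag{1.3}$$

**Theorem 1.2 (Flatness implies $C^{2,\gamma}$).** *Suppose that $n\le3$, or that we are in the convex case. There is $\gamma_0(n,\lambda,\Lambda)\in(0,\frac12)$ with the following property. Let $u$ be as in Theorem 1.1 with $\beta=\frac34$, and let $0<\gamma\le\gamma_0$. Assume that $\|f\|_{C^{0,\gamma}}+\|Q\|_{C^{1,\gamma}}\le A$ and*

$$|F(x,X)-F(y,X)|\le A|x-y|^\gamma\|X\|,\qquad|\mathcal H(x,\xi)-\mathcal H(y,\zeta)|\le A(|x-y|^\gamma+|\xi-\zeta|)$$

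*for $\frac12\le|\xi|,|\zeta|\le2$. Then $\|\varphi\|_{C^{2,\gamma}(B'_{1/10})}\le C(n,\lambda,\Lambda,\gamma,h_0,A)$.*

The flatness hypothesis can be replaced by conditions on the zero set alone.

**Theorem 1.3 (Lipschitz or one-sided flat implies regular).** *Let $u$ solve (1.1) in $B_1$ under (A1) and (A3), with $0\in\mathfrak F(u)$ and $\Theta_F(B_r)\to0$ as $r\to0$. Let $Q\in C^{0,\beta}$ with $0<\beta<\alpha_*$ and $Q(0)=1$. Assume one of the following.*

*(a) Near $0$, the set $\Omega^+(u)$ is the epigraph of a Lipschitz function.*

*(b) There are positive numbers $r_k,\eta_k\to0$ and unit vectors $\nu_k$ such that $u=0$ in $B_{r_k}\cap\{x\cdot\nu_k<-\eta_kr_k\}$.*

*Then, for some $r>0$, a rotation of $u(r\,\cdot)/r$ satisfies the hypotheses of Theorem 1.1. Hence $\mathfrak F(u)$ is $C^{1,\beta}$ near $0$. It is $C^{2,\gamma}$ near $0$ if $n$ and the data are as in Theorem 1.2.*

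**Theorem 1.4 (Optimality).** *Let $f\equiv0$ and let $\mathcal H\geq0$ be arbitrary.*

*(a) Let $\alpha_{n-1}<\beta<1$. For all $\varepsilon,N>0$ there are $F\in\mathcal E_n$, a function $Q$ with $Q(0)=1$, and a solution satisfying (1.2), whose free boundary is a graph with $[\nabla\varphi]_{C^{0,\beta}(B'_{1/2})}>N$.*

*(b) Let $n\ge6$ and $0<\sigma\le1$. There is a solution near $0$, with $Q\equiv1$ and a uniformly elliptic $F$ with Hölder coefficients, whose positivity set is a $C^{1,\sigma}$ epigraph. If $\sigma<1$, its free boundary is not $C^{1,\beta}$ for any $\beta>\sigma$. If $\sigma=1$, it is not $C^2$. The ellipticity constants depend on $\sigma$.*

### 1.2. Obstacles and strategy

1. **The exponent.** The linearization of (1.1) is a Neumann problem. The trace of its solution satisfies a uniformly elliptic equation in $n-1$ variables. Milakis and Silvestre [MS] and Li and Zhang [LZ] used this fact for convex operators. We use it for general operators, transfer the gain of one dimension to the free boundary, and show that no more can be gained.

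2. **The degeneracy.** Under (A2), the equation for $(u-x_n)/\varepsilon$ can be used only where its gradient is at most of order $1/\varepsilon$. This is the setting of Savin's small perturbation theory [Sa]. The Appendix gives a short proof of the version we need.

3. **The lack of homogeneity.** The sup-convolutions with variable radii of [C1, W, Fe] use the homogeneity of the operator. We instead rescale at points of almost maximal slope, at the largest scale at which the solution is flat. We then apply a boundary maximum principle that follows from $|\nabla u|\le1$.

### 1.3. Further comments

The exponent in Theorem 1.1 cannot exceed that of $Q$. Indeed, a positive harmonic function vanishing on a $C^{1,\beta}$ boundary solves (1.1) with $Q\in C^{0,\beta}$. Condition (b) of Theorem 1.3 is also necessary for its conclusion. It holds at every free boundary point touched by a ball contained in $\{u=0\}$. The case $Q(0)>0$ reduces to $Q(0)=1$ on dividing $u$ by $Q(0)$.

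We do not treat the endpoint $\beta=\alpha_{n-1}$, and we do not compute $\alpha_{n-1}$ for $n\ge4$. Nor do we decide whether Theorem 1.2 holds without convexity for $n=4,5$. Our proof would give this from an interior $C^{2,\gamma}$ estimate in dimension $n-1$.

Section 2 contains the definitions and the estimates for the Neumann problem. Section 3 treats growth, non-degeneracy and compactness. Sections 4 and 5 contain the Harnack inequality and the improvement of flatness. Theorems 1.1–1.3 are proved in Section 6, and Theorem 1.4 in Section 7.

## 2. Preliminaries and auxiliary results

We write $B_r^+=B_r\cap\{x_n>0\}$ and $\Upsilon_r=B_r\cap\{x_n=0\}$. A constant is *universal* if it depends only on the dimension, on $\lambda,\Lambda$, and on the Hölder exponent under consideration. The letter $\theta$ denotes a small universal exponent. Let $\mathscr M^\pm$ be the Pucci operators with constants $\lambda/2,2\Lambda$. Fix a universal $m>0$ with $\mathscr M^-(D^2|x|^{-m})>0$ for $x\ne0$.

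The symbol $\mathcal E$ means $\mathcal E_n^c$ in the convex case and $\mathcal E_n$ otherwise. The classes $\mathcal E_d$ and $\mathcal E^c_d$ are compact for locally uniform convergence. They are invariant under rotations, under $G\mapsto tG(\cdot/t)$ for $t\neq0$, and under $G\mapsto G(\cdot+Y)-G(Y)$.

**Definition 2.1.** A continuous $u\ge0$ is a *solution* of (1.1) if the following hold for every $C^2$ function $\phi$ with $\phi(x_0)=u(x_0)$ and $\nabla\phi(x_0)\ne0$.

- **(F1)** If $x_0\in\Omega^+(u)$ and $\phi\le u$ (resp. $\ge$) near $x_0$, then $\mathcal H(x_0,\nabla\phi)F(x_0,D^2\phi)\le f$ (resp. $\ge$) at $x_0$.
- **(F2)** If $x_0\in\mathfrak F(u)$ and $\phi^+\le u$ (resp. $\ge$) near $x_0$, then $|\nabla\phi|\le Q$ (resp. $\ge$) at $x_0$.

As in [D], condition (F2) is stated with $\phi^+$, since otherwise its second half would be empty. If $\phi$ touches $u$ from below with non-zero gradient, then $x_0\in\overline{\Omega^+(u)}$ and one of (F1), (F2) applies. One of them also applies if $\phi$ touches $u$ from above only relative to $\overline{\Omega^+(u)}$.

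**Definition 2.2.** Let $G\in\mathcal E_d$, $\delta\ge0$ and $K\in(0,\infty]$. A continuous $v$ belongs to $\mathcal S(G;\delta,K)$ if every $C^2$ function $\psi$ touching $v$ from below (resp. above), at a point where $|\nabla\psi|\le K$, satisfies there

$$G(D^2\psi)\le\delta(1+\|D^2\psi\|)\qquad\big(\text{resp. }G(D^2\psi)\ge-\delta(1+\|D^2\psi\|)\big).$$

For $\delta\le\lambda/2$ we have

$$\mathscr M^-(X)\le G(X)-\delta\|X\|,\qquad G(X)+\delta\|X\|\le\mathscr M^+(X).\tag{2.1}$$

If $v\in\mathcal S(G;\delta,K)$, $\ell$ is affine and $\rho^2\le\mu$, then

$$\frac{(v-\ell)(x_0+\rho\,\cdot)}{\mu}\in\mathcal S\Big(\tilde G;\delta,\frac{(K-|\nabla\ell|)\rho}{\mu}\Big),\qquad\tilde G(X)=\frac{\rho^2}{\mu}G\Big(\frac{\mu}{\rho^2}X\Big).\tag{2.2}$$

We use freely the stability of viscosity solutions and, for the Pucci operators, the weak Harnack inequality, the strong maximum principle and the Hopf lemma. We also need the following known results.

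**(K1)** [CC, Chapters 4, 5], [FR, Chapter 4]. Let $G\in\mathcal E_d$. Differences of solutions of $G(D^2v)=0$, and hence their directional derivatives, lie in the *Pucci class* $\mathscr P^-(D^2w)\le0\le\mathscr P^+(D^2w)$. The Dirichlet problem in a ball with continuous data has a unique solution. Its modulus of continuity on the closed ball is bounded independently of $G$.

**(K2)** (Nirenberg, Evans–Krylov, Caffarelli; [FR, Chapter 4], [CC, Theorems 6.6, 8.1].) Suppose that $G(x,\cdot)-G(x,0)$ lies in $\mathcal E_d$ with $d\le2$, or in $\mathcal E_d^c$. Suppose also that $|G(0,0)|\le A$ and $|G(x,M)-G(y,M)|\le A|x-y|^\gamma$, with $\gamma$ below a universal constant. If $G(x,D^2g)=0$ in $B_1$, then $\|g\|_{C^{2,\gamma}(B_{1/2})}\le C(\|g\|_\infty+A)$.

**(K3)** [MS, Theorem 6.1], [LZ, Theorem 1.2]. Let $G\in\mathcal E_n$, and let $v$ be a viscosity solution of

$$G(D^2v)=0\ \text{ in }B_1^+,\qquad v_n=0\ \text{ on }\Upsilon_1,\qquad|v|\le1.\tag{2.3}$$

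Then $\|v\|_{C^{1,\theta}(\overline{B^+_{3/4}})}\le C$, and the boundary condition holds classically.

**(K4)** (Krylov; [SS, Theorem 1.1].) Let $w\in C(\overline{B^+_{3/4}})$ be in the Pucci class, with $|w|\le1$ and $w=0$ on $\Upsilon_{3/4}$. Then there is a function $a$ with $\|a\|_{C^{0,\theta}(B'_{1/2})}\le C$ and $|w(x)-a(x')x_n|\le Cx_n^{1+\theta}$ in $B^+_{1/2}$.

**(K5)** [IS2, Theorems 1.1, 1.3]. Suppose that $w\geq0$ satisfies $\mathscr P^-(D^2w)\le1$ and $\mathscr P^+(D^2w)\ge-1$ in $B_1$, for test functions whose gradient has length at least $1$. Then

$$\sup_{B_{1/2}}w\le C\big(\inf_{B_{1/2}}w+1\big),\qquad\|w\|_{C^{0,\theta}(B_{1/2})}\le C(\|w\|_\infty+1).$$

**(K6)** [IS1, Lemma 6]. If $G\in\mathcal E_n$ and $G(D^2w)=0$ holds for test functions with non-zero gradient, then it holds in the usual viscosity sense.

The next two lemmas are proved in the Appendix.

**Lemma 2.3 (Oscillation decay).** *There are universal $c_0,\delta_0\in(0,\frac12)$ and $K_0$ with the following property. If $G\in\mathcal E_d$, $v\in\mathcal S(G;\delta_0,K_0)$ in $B_1$ and $0\le v\le1$, then either $v\ge c_0$ in $B_{1/4}$, or $v\le1-c_0$ in $B_{1/4}$.*

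**Lemma 2.4 (Interior estimate).** *Let $G\in\mathcal E_d$ and $0<\sigma<\alpha_d$, or let $G\in\mathcal E_d^c$ and $0<\sigma<1$. There are universal $\delta,K,C>0$ such that every $v\in\mathcal S(G;\delta,K)$ in $B_1$ with $|v|\le1$ satisfies $\|v\|_{C^{1,\sigma}(B_{1/2})}\le C$. In particular, the viscosity inequalities $-A\le G(D^2v)\le A$ imply $\|v\|_{C^{1,\sigma}(B_{1/2})}\le C(\|v\|_\infty+A)$.*

The gain of one dimension occurs in the following statement.

**Proposition 2.5 (The Neumann problem).** *Let $G\in\mathcal E$ and let $v$ solve (2.3).*

*(a) There is $p\in\mathbb R^{n-1}$ with $|p|\le C$ such that, for each $0<\sigma<\alpha_*$,*

$$|v(x)-v(0)-p\cdot x'|\le C_\sigma|x|^{1+\sigma}\quad\text{in }B_1^+.$$

*(b) If $n\le3$ or $G\in\mathcal E_n^c$, there are a universal $\gamma_1\in(0,1)$ and a quadratic polynomial $P$ such that $G(D^2P)=0$ and $|v-P|\le C|x|^{2+\gamma_1}$ in $B_1^+$. The polynomial is even in $x_n$ and has universally bounded coefficients.*

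*Proof.* By (K1) and (K3), we may apply (K4) to $v_n$. Put $g=v(\cdot,0)$ and integrate in $x_n$. This gives

$$\big|v(x)-g(x')-\tfrac12a(x')x_n^2\big|\le Cx_n^{2+\theta}\ \text{ in }B_{1/2}^+,\qquad\|a\|_{C^{0,\theta}(B'_{1/2})}\le C.\tag{2.4}$$

Write $M\oplus t$ for the block diagonal matrix with blocks $M$ and $t$. We claim that, in the viscosity sense,

$$G\big(D^2g\oplus a(x')\big)=0\quad\text{in }B'_{1/2}.\tag{2.5}$$

Suppose that $\psi$ touches $g$ from below at $x_0'$ and $G(D^2\psi(x'_0)\oplus a(x'_0))>0$. For small $\eta>0$, the function

$$\Psi(x)=\psi(x')+\tfrac12(a(x_0')-\eta)x_n^2$$

satisfies $G(D^2\Psi)>0$ near $x_0=(x_0',0)$. Hence $\mathscr P^-(D^2(v-\Psi))\le0$ in a small open half-ball centered at $x_0$. By (2.4), $v-\Psi$ is positive there and vanishes at $x_0$. The Hopf lemma gives $(v-\Psi)_n(x_0)>0$, whereas $v_n(x_0)=\Psi_n(x_0)=0$. Contact from above is symmetric, so (2.5) holds.

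The operator $M\mapsto G(M\oplus0)$ lies in $\mathcal E_{n-1}$, and in $\mathcal E^c_{n-1}$ if $G\in\mathcal E_n^c$. By (2.5), $-C\le G(D^2g\oplus0)\le C$. Lemma 2.4 with $d=n-1$ bounds $g$ in $C^{1,\sigma}(B'_{1/4})$, and (a) follows from (2.4).

In case (b), (K2) applies to (2.5) and bounds $g$ in $C^{2,\gamma_1}(B'_{1/4})$ for some $\gamma_1\le\theta$. Take for $P$ the second order Taylor polynomial of $g$ at $0$, plus $\frac12a(0)x_n^2$. ∎

## 3. Linear growth, non-degeneracy and compactness

Let $u_k$ be solutions in balls $B_{R_k}$, with $R_k\to\infty$ and $0\in\mathfrak F(u_k)$. We call the sequence *admissible* if its data satisfy (A1) and (A3) with the same $\lambda,\Lambda,h$, and if for every $R$

$$\sup_{B_R}|f_k|+\sup_{B_R}|Q_k-1|+\Theta_{F_k}(B_R)\to0.$$

The function $u_r:=u(r\,\cdot)/r$ solves (1.1) with data $\mathcal H(rx,\xi)$, $rF(rx,X/r)$, $rf(rx)$, $Q(rx)$. So, under the hypotheses of Theorem 1.3, $(u_{r_k})$ is admissible whenever $r_k\to0$.

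**Lemma 3.1 (Growth and non-degeneracy).** *Let $(u_k)$ be admissible, $R>0$ and $\kappa\in(0,1)$. For all large $k$ the following hold.*

*(a) $u_k\le C\operatorname{dist}(\cdot,\{u_k=0\})$ in $B_R$, with $C$ universal.*

*(b) If $B_{3\rho}(y)\subset B_R$, $u_k=0$ in $B_{\kappa\rho}(y)$ and $u_k\not\equiv0$ in $B_{2\rho}(y)$, then $\sup_{B_{3\rho}(y)}u_k\ge c_\kappa\rho$. Here $c_\kappa>0$ depends only on $n,\lambda,\Lambda,\kappa$.*

*Proof.* (a) Let $x_0\in B_R$ have distance $\rho>0$ from the zero set. Put $w=u_k(x_0+\rho\,\cdot)/\rho$ and $M=w(0)$. Since $\rho\le R$, (K5) applies to $w$ for large $k$. If $M$ exceeds a universal constant, then $w\ge cM$ in $B_{1/2}$, and

$$\phi=cM\,\frac{|x|^{-m}-1}{2^m-1}$$

satisfies $|\nabla\phi|>2$ and $\mathscr P^-(D^2\phi)>1$ for $\frac12\le|x|\le1$. By (F1), $\phi\le w$ in this annulus. So $\phi^+$ touches $w$ from below at a free boundary point on $\partial B_1$, which contradicts (F2).

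(b) Rescale so that $y=0$ and $\rho=1$. Let $\phi=c(2^{-m}-|x|^{-m})$, with $c>0$ chosen so that $|\nabla\phi|\le\frac12$ for $|x|\ge\kappa$. For $\kappa\le|x|\le3$ we have $|\nabla\phi|\ge c'>0$ and $\mathscr P^+(D^2\phi)\le-c'$. Let $c_\kappa$ be the value of $\phi$ on $\partial B_3$, and suppose that $u_k\le c_\kappa$ in $B_3$.

The maximum of $u_k-\phi$ over $\overline{\Omega^+(u_k)}\cap\overline B_3$ is positive, because $\phi<0$ in $B_2$. It is therefore attained where $\kappa\le|x|<3$. For large $k$, this contradicts (F1) or (F2). ∎

**Lemma 3.2 (Compactness).** *Let $(u_k)$ be admissible. Along a subsequence we have, locally uniformly,*

$$u_k\to U,\qquad F_k(0,\cdot)\to G\in\mathcal E_n,\qquad\operatorname{dist}(\cdot,\{u_k=0\})\to\operatorname{dist}(\cdot,Z),$$

*where $Z$ is closed. The function $U$ is globally Lipschitz, vanishes on $Z$, and solves $G(D^2U)=0$ outside $Z$. Suppose in addition that*

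$$\text{every limit point of a sequence }x_k\in\Omega^+(u_k)\text{ lies in }\overline{\Omega^+(U)}.\tag{3.1}$$

*Then $0\in\mathfrak F(U)$, and $U$ is a solution in $\mathbb R^n$ of*

$$G(D^2U)=0\ \text{ in }\Omega^+(U),\qquad|\nabla U|=1\ \text{ on }\mathfrak F(U).\tag{3.2}$$

*If moreover $U=a(x\cdot e)^+$ with $|e|=1$, then $a=1$. In that case, for any $\varepsilon,R>0$, the function $u_k(R\,\cdot)/R$ is $\varepsilon$-flat for large $k$.*

*Proof.* Lemma 3.1(a) and the Hölder estimate in (K5) give local boundedness and equicontinuity. In the limit, $U\le C\operatorname{dist}(\cdot,Z)$. By (A3), the equation $G(D^2U)=0$ holds outside $Z$ for test functions with non-zero gradient. By (K6) it holds in the usual sense. Interior gradient estimates now show that $U$ is Lipschitz.

Assume (3.1). Suppose that $\phi^+$ touches $U$ from above at $x_0\in\mathfrak F(U)$, with $0<|\nabla\phi(x_0)|<1$. Set

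$$\psi=\phi+|x-x_0|^2,\qquad\tilde\phi=(1+\eta)\psi-N\psi^2.$$

Take $\eta$ small, then $N$ large, and then a small closed ball $B$ about $x_0$. In $B$ we have $0<|\nabla\tilde\phi|<1$ and $\mathscr P^+(D^2\tilde\phi)<0$. Also $\tilde\phi>U$ on $B\cap\overline{\Omega^+(U)}\setminus\{x_0\}$. By (3.1), the maximum points of $u_k-\tilde\phi$ over $B\cap\overline{\Omega^+(u_k)}$ tend to $x_0$. This contradicts (F1) or (F2) for large $k$.

For contact from below with $|\nabla\phi(x_0)|>1$, use $\psi=\phi-|x-x_0|^2$ and $\tilde\phi=(1-\eta)\psi+N\psi^2$. Now $|\nabla\tilde\phi|>1$, $\mathscr P^-(D^2\tilde\phi)>0$, and $\tilde\phi<U$ in all of $B\setminus\{x_0\}$. Minimizing $u_k-\tilde\phi$ over $B$ gives the contradiction. This proves (3.2).

If $U=a(x\cdot e)^+$, then (F2) gives $a=1$. By (3.1), $x\cdot e\ge-o(1)$ on $\Omega^+(u_k)\cap B_R$. Together with uniform convergence, this gives flatness. ∎

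Let $\mathcal L_L$ be the set of solutions $U$ of (3.2) in $\mathbb R^n$, for some $G\in\mathcal E_n$, such that $\Omega^+(U)=\{x_n>\varphi(x')\}$ with $\varphi(0)=0$ and $\operatorname{Lip}\varphi\le L$. Lemma 3.2, applied to a constant sequence, shows that such $U$ are globally Lipschitz.

**Corollary 3.3.** *Suppose in Lemma 3.2 that $\Omega^+(u_k)=\{x_n>\varphi_k(x')\}\cap B_{R_k}$ with $\operatorname{Lip}\varphi_k\le L$. Then (3.1) holds and $U\in\mathcal L_L$.*

*Proof.* Here $Z=\{x_n\le\varphi(x')\}$, where $\varphi=\lim\varphi_k$. Lemma 3.1(b), with $y=-e_n$, $\rho=1$ and $\kappa=\kappa(L)$, gives $U\not\equiv0$. By the strong maximum principle, $U>0$ outside $Z$. ∎

The next proof uses Caffarelli's linear expansion at one-sided regular points [C2].

**Lemma 3.4 (One-sided flatness).** *Under the hypotheses of Theorem 1.3(b), for each $\varepsilon>0$ there are arbitrarily small $r$ such that $u_r$ is $\varepsilon$-flat in some direction.*

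*Proof.* After a rotation and passing to a subsequence, $\nu_k\to e_n$ and $u_{r_k}\to U$ as in Lemma 3.2. Then $U=0$ in $B_1\cap\{x_n\le0\}$. Since $U\ge0$ solves the equation where it is positive, $\mathscr P^+(D^2U)\ge0$ everywhere. Lemma 3.1(b) with $y=-\rho e_n$ and $\kappa=\frac12$ gives $\sup_{B_{4\rho}}U\ge c\rho$ for $\rho<\frac14$. Hence

$$a(\rho):=\sup_{B_\rho^+}U/x_n$$

decreases to some $a\in(0,\infty)$ as $\rho\downarrow0$.

We claim that $U_\rho\to ax_n^+$ locally uniformly. Any limit $V$ of a sequence $U_{\rho_i}$, $\rho_i\to0$, satisfies $V\le ax_n^+$. Suppose that $V(y)<ay_n$ for some $y$. Multiplying the $\rho_i$ by a constant, we may assume $y\in B^+_{1/2}$. The functions $a(\rho_i)x_n-U_{\rho_i}$ are non-negative supersolutions of $\mathscr P^-$ in $B_1^+$. They exceed a fixed positive constant on a fixed ball about $y$. By the weak Harnack inequality and the Hopf barrier, they are at least $c'x_n$ in $B^+_{1/2}$, with $c'>0$ independent of $i$. Thus $a(\rho_i/2)\le a(\rho_i)-c'$ for all large $i$, which is impossible.

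Now choose $k(i)$ so large that $|u_{r_{k(i)}}-U|\le i^{-2}$ in $B_1$ and $u_{r_{k(i)}}=0$ in $B_1\cap\{x_n<-i^{-2}\}$. Put $s_i=r_{k(i)}/i$. Then $u_{s_i}\to ax_n^+$, and $u_{s_i}=0$ in $B_i\cap\{x_n<-1/i\}$. So (3.1) holds, and Lemma 3.2 completes the proof. ∎

## 4. A Harnack type inequality for flat solutions

Let $\mathcal N(G;\varepsilon,\delta)$ be the class of continuous $u\ge0$ in $B_1$ that satisfy Definition 2.1 with its two conclusions replaced by the following.

- **(N1)** If $\frac34\le|\nabla\phi|\le\frac54$, then $G(D^2\phi)\le\delta(\varepsilon+\|D^2\phi\|)$ (resp. $G(D^2\phi)\ge-\delta(\varepsilon+\|D^2\phi\|)$).
- **(N2)** $|\nabla\phi|\le1+\delta\varepsilon$ (resp. $|\nabla\phi|\ge1-\delta\varepsilon$).

For $u$ in this class,

$$(u-x_n)/\varepsilon\in\mathcal S\big(G(\varepsilon\,\cdot)/\varepsilon;\ \delta,\ 1/(4\varepsilon)\big)\quad\text{in }\Omega^+(u).\tag{4.1}$$

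With Lemma 2.3 available, we can use the barrier argument of [D].

**Lemma 4.1.** *There are universal $\varepsilon_1,\delta_1,c\in(0,\frac12)$ with the following property. Let $\varepsilon\le\varepsilon_1$, $u\in\mathcal N(G;\varepsilon,\delta_1)$ and $0\in\overline{\Omega^+(u)}$. If $(x_n+a)^+\le u\le(x_n+a+\varepsilon)^+$ in $B_1$, then for some $a'$*

$$(x_n+a')^+\le u\le(x_n+a'+(1-c)\varepsilon)^+\quad\text{in }B_{1/40}.$$

*Proof.* Since $0\in\overline{\Omega^+(u)}$, we have $a\ge-\varepsilon$. Hence $u>0$ for $x_n>\frac18$. Let $\bar x=e_n/4$ and $v=(u-x_n-a)/\varepsilon$. By (4.1) and Lemma 2.3, rescaled to $B_{1/10}(\bar x)$, either $v\ge c_0$ or $v\le1-c_0$ throughout $B_{1/40}(\bar x)$. Set

$$D=\{\tfrac1{40}<|x-\bar x|<\tfrac12\},\qquad W=\frac{|x-\bar x|^{-m}-2^m}{40^m-2^m}.$$

There is a universal $c_1\in(0,1)$ such that $\mathscr M^-(D^2W)\ge c_1$ in $D$, $W_n\ge c_1$ in $D\cap\{x_n\le\frac18\}$, and $W\ge c_1$ in $B_{1/40}\subset D$. Take $\delta_1\le\min\{\delta_0,\lambda/2,c_0c_1/2\}$.

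**Case 1: $v\ge c_0$.** The function $\phi=x_n+a+c_0\varepsilon W$ lies below $u$ on $\partial D$. Suppose that $\phi-u$ has a positive maximum at $y\in D$. If $u(y)>0$, then (N1) and (2.1) give $c_0c_1\varepsilon\le\delta_1\varepsilon$, which is false. If $u(y)=0$, then $y_n\le\frac18$ and $|\nabla\phi(y)|\ge1+c_0c_1\varepsilon$, which contradicts (N2). So $u\ge\phi$ in $D$.

**Case 2: $v\le1-c_0$.** Let $\phi=x_n+a+\varepsilon-c_0\varepsilon W$. A positive maximum of $u-\phi$ over $\overline D\cap\overline{\Omega^+(u)}$ cannot lie on $\partial D$. By (N1), it cannot lie in $\Omega^+(u)$. By (N2), it cannot lie on $\mathfrak F(u)$, where $|\nabla\phi|\le1-c_0c_1\varepsilon+C\varepsilon^2$. So $u\le\phi^+$ in $D$.

In both cases the lemma follows with $c=c_0c_1$. ∎

**Corollary 4.2.** *Let $u\in\mathcal N(G;\varepsilon,\delta_1)$ be $\varepsilon$-flat in the direction $e_n$. Then $v=(u-x_n)/\varepsilon$ satisfies*

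$$|v(x)|\le1,\qquad|v(x)-v(y)|\le C(|x-y|+\varepsilon)^\theta\qquad\text{for }x,y\in\overline{\Omega^+(u)}\cap B_{1/2}.$$

*Proof.* Let $\rho_j=40^{-j}/2$. Apply Lemma 4.1 successively to $u(x+\rho_j\,\cdot)/\rho_j$, with $2\varepsilon(1-c)^j/\rho_j\ge\varepsilon$ in place of $\varepsilon$. This is allowed as long as $\rho_j\ge2\varepsilon/\varepsilon_1$. For those $j$, the oscillation of $v$ on $\overline{\Omega^+(u)}\cap B_{\rho_j}(x)$ is at most $2(1-c)^j$. ∎

## 5. Improvement of flatness

**Lemma 5.1 (Improvement at the optimal rate).** *Let $0<\beta<\alpha_*$. There are universal $r,\delta_2\in(0,\frac18)$ and $C$ with the following property. Let $G\in\mathcal E$, $\varepsilon\le\delta_2$, $u\in\mathcal N(G;\varepsilon,\delta_2)$ and $0\in\mathfrak F(u)$. If $u$ is $\varepsilon$-flat in a direction $e$, then $u_r$ is $r^\beta\varepsilon$-flat in a direction $\tilde e$ with $|\tilde e-e|\le C\varepsilon$.*

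*Proof.* We may take $e=e_n$. The universal constants $r$ and $C$ are specified in Step 3. Suppose that the conclusion fails for $u_k\in\mathcal N(G_k;\varepsilon_k,1/k)$ with $\varepsilon_k\to0$.

**Step 1: Compactness.** Let $v_k=(u_k-x_n)/\varepsilon_k$. By Corollary 4.2, along a subsequence there is $v\in C(\overline{B^+_{1/2}})$ such that $v_k(x_k)\to v(x)$ whenever $x_k\in\overline{\Omega^+(u_k)}\cap B_{1/2}$ and $x_k\to x$. In particular $|v|\le1$ and $v(0)=0$. We may also assume that $G_k(\varepsilon_k\,\cdot)/\varepsilon_k\to G\in\mathcal E$.

**Step 2: The limiting problem.** By (4.1), $G(D^2v)=0$ in $B^+_{1/2}$. Suppose that $\psi$ touches $v$ from below at $x_0\in\Upsilon_{1/2}$, with $\psi_n(x_0)>0$. Replace $\psi$ by

$$\psi-|x-x_0|^2-\eta x_n+Nx_n^2,$$

with $\eta$ small and $N$ large. In a small closed vertical cylinder $\mathcal C$ centered at $x_0$, the contact is then strict, $\psi_n\ge c>0$, and $\mathscr M^-(D^2\psi)\ge1$.

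The minimum $t_k$ of $v_k-\psi$ over $\mathcal C\cap\overline{\Omega^+(u_k)}$ is attained at points $x_k\to x_0$. On this set, $\phi_k:=x_n+\varepsilon_k(\psi+t_k)\le u_k$. If $x\in\mathcal C$ and $u_k(x)=0$, the vertical segment from $x$ to the top of $\mathcal C$ contains a free boundary point $y$. Then $\phi_k(x)\le\phi_k(y)\le0$. Thus $\phi_k$ touches $u_k$ from below at $x_k$. But $\mathscr M^-(D^2\phi_k)\ge\varepsilon_k$ and $|\nabla\phi_k|\ge1+c\varepsilon_k$, which contradicts (N1) or (N2).

Contact from above is symmetric, and only requires the inequality on $\overline{\Omega^+(u_k)}$. Hence $v_n=0$ on $\Upsilon_{1/2}$.

**Step 3: Conclusion.** Fix $\sigma\in(\beta,\alpha_*)$. Proposition 2.5(a) gives $|v-p\cdot x'|\le C_0|x|^{1+\sigma}$ and $|p|\le C_0$, with $C_0$ universal. Choose $r$ so that $C_0(2r)^{1+\sigma}\le\frac12r^{1+\beta}$. Let $\tilde e$ be the unit vector in the direction $(\varepsilon_kp,1)$, so that $|\tilde e-e_n|\le C_0\varepsilon_k$. For large $k$,

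$$|u_k-x\cdot\tilde e|\le\varepsilon_kr^{1+\beta}\quad\text{on }\overline{\Omega^+(u_k)}\cap B_{2r}.$$

Each zero $x\in B_r$ of $u_k$ lies at or below a free boundary point of $B_{2r}$, so it satisfies $x\cdot\tilde e\le\varepsilon_kr^{1+\beta}$. Therefore $u_k$ satisfies the conclusion, a contradiction. ∎

At second order we work on a fixed half-ball. Put $\gamma_0=\gamma_1/2$.

**Lemma 5.2 (Quadratic approximation).** *Let $G\in\mathcal E_n$ with $n\le3$, or let $G\in\mathcal E_n^c$. For $0<\gamma\le\gamma_0$ there are universal $\delta,C>0$ with the following property. Let $w\in C^1(\overline{B_1^+})$ with $|w|\le1$, and suppose that for every $\rho\le1$*

$$w\in\mathcal S(G;\delta\rho^\gamma,\infty)\ \text{ in }B_\rho^+,\qquad|w_n|\le\delta\rho^{1+\gamma}\ \text{ on }\Upsilon_\rho.$$

*Then $|w-P|\le C|y|^{2+\gamma}$ for a quadratic polynomial $P$ with coefficients bounded by $C$.*

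*Proof.* We first claim that there are universal $r,\eta>0$ with the following property. Suppose that $|w|\le1$, $w\in\mathcal S(G;\eta,\infty)$ in $B_1^+$, and $|w_n|\le\eta$ on $\Upsilon_1$. Then there is a quadratic $P$, even in $y_n$ and with universally bounded coefficients, such that

$$G(D^2P)=0,\qquad|w-P|\le r^{2+\gamma}\ \text{ in }B_r^+.$$

Extend $w$ evenly in $y_n$. At points of $\Upsilon_1$, no test function touches $w-2\eta|y_n|$ from below or $w+2\eta|y_n|$ from above. By (2.1), these two functions satisfy $\mathscr M^-\le\eta$ and $\mathscr M^+\ge-\eta$, respectively, in $B_1$. The weak Harnack inequality gives

$$\operatorname{osc}_{B_{\rho/4}(y)}w\le(1-c)\operatorname{osc}_{B_\rho(y)}w+C\eta\rho\qquad\text{for }B_\rho(y)\subset B_1,$$

and hence a uniform Hölder bound.

If the claim fails for $w_k,G_k$ with $\eta_k\to0$, we may therefore assume that $w_k\to v$ locally uniformly and $G_k\to G$. Modifying test functions as in Step 2 above shows that $v$ solves (2.3). Let $P$ and $C$ be given by Proposition 2.5(b), with $r$ fixed so that $Cr^{2+\gamma_1}\le\frac12r^{2+\gamma}$. By ellipticity there are $t_k\to0$ with $G_k(D^2P+2t_kI)=0$. Then $P+t_k|y|^2$ satisfies the claim for $w_k$ when $k$ is large, a contradiction.

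We now construct quadratics $P_j$, even in $y_n$, with $P_0=0$, $G(D^2P_j)=0$ and $|w-P_j|\le r^{j(2+\gamma)}$ in $B^+_{r^j}$. Given $P_j$, set

$$w^j=\frac{(w-P_j)(r^j\,\cdot)}{r^{j(2+\gamma)}},\qquad G_j(X)=r^{-j\gamma}G(D^2P_j+r^{j\gamma}X).$$

The operator $G_j$ is in the same class as $G$. Moreover $w^j\in\mathcal S(G_j;\delta(1+\|D^2P_j\|),\infty)$, and $|\partial_nw^j|\le\delta$ on $\Upsilon_1$. The claim provides a polynomial $P$, and we put $P_{j+1}=P_j+r^{j(2+\gamma)}P(\cdot/r^j)$. Inductively $\|D^2P_j\|\le C/(1-r^\gamma)$, so one small $\delta$ serves for all $j$. The $P_j$ converge to the required polynomial. ∎

## 6. Regularity of the free boundary

**Proof of Theorem 1.1.** Let $z\in\mathfrak F(u)\cap B_{3/4}$. Then $|z_n|\le\varepsilon$ and $|Q(z)-1|\le\varepsilon$. For $\rho\le\frac14$ define

$$u_{z,\rho}=\frac{u(z+\rho\,\cdot)}{Q(z)\rho},\qquad G_\rho(X)=\frac{\rho}{Q(z)}F\Big(z,\frac{Q(z)}\rho X\Big),$$

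so that $G_\rho\in\mathcal E$. By (A2), a test function touching $u_{z,\rho}$ from below in its positivity set, with $\frac34\le|\nabla\phi|\le\frac54$, satisfies

$$G_\rho(D^2\phi)\le2\rho\varepsilon+\bar\varepsilon\|D^2\phi\|.$$

The symmetric inequality holds for contact from above. The rescaled Bernoulli datum differs from $1$ by at most $2\varepsilon\rho^\beta$.

Let $M=\max\{80,2/\delta_2\}$ and require $M\bar\varepsilon\le\delta_2$. Then $u_{z,\rho}\in\mathcal N(G_\rho;M\varepsilon\rho^\beta,\delta_2)$, and $u_{z,1/4}$ is $20\varepsilon$-flat in the direction $e_n$. Put $\rho_j=r^j/4$. By Lemma 5.1 and induction, $u_{z,\rho_j}$ is $M\varepsilon\rho_j^\beta$-flat in a direction $\nu_j$, with $\nu_0=e_n$ and $|\nu_{j+1}-\nu_j|\le C\varepsilon\rho_j^\beta$. Thus $\nu_j\to\nu(z)$, with $|\nu(z)-e_n|\le C\varepsilon$. Writing $\ell_z(x)=Q(z)\nu(z)\cdot(x-z)$, we obtain

$$\big(\ell_z(x)-C\varepsilon|x-z|^{1+\beta}\big)^+\le u(x)\le\big(\ell_z(x)+C\varepsilon|x-z|^{1+\beta}\big)^+\quad\text{in }B_1.\tag{6.1}$$

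For $|x-z|\ge\frac14$, this follows directly from (1.2).

By flatness, every vertical line over $B'_{2/3}$ contains such a point $z$. By (6.1), for small $\bar\varepsilon$, $u$ is positive on that line above $z$ and zero below it. This defines $\varphi$ on $B'_{2/3}$. Again by (6.1), $|\ell_z(y)|\le C\varepsilon|y-z|^{1+\beta}$ for all $y\in\mathfrak F(u)$. So $\varphi$ is Lipschitz, and at each $z'$ it differs from an affine function of slope at most $C\varepsilon$ by at most $C\varepsilon|y'-z'|^{1+\beta}$. Campanato's characterization gives $\|\varphi\|_{C^{1,\beta}(B'_{3/5})}\le C\varepsilon$, and $\nu$ is the inner normal.

Finally, let $x\in\Omega^+(u)\cap B_{1/4}$, let $y$ be a nearest free boundary point, and put $s=|x-y|$. For a large universal $M'$, the function

$$v=\frac{(u-\ell_y)(x+s\,\cdot)}{M'\varepsilon s^{1+\beta}}$$

satisfies $|v|\le1$ in $B_1$. It belongs to $\mathcal S\big(G;\max\{1/M',\bar\varepsilon\},1/(4M'\bar\varepsilon)\big)$ for some $G\in\mathcal E_n$. Fix $M'$ large and then $\bar\varepsilon$ small, so that Lemma 2.4 applies with $d=n$ and $\sigma=\alpha_n/2$. Then $u$ is $C^1$ near $x$, and $|\nabla u(x)-\nabla\ell_y|\le C\varepsilon s^\beta$. Since $[Q\nu]_{C^{0,\beta}}\le C\varepsilon$ on the graph, (1.3) follows. ∎

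**Proof of Theorem 1.2.** Constants may now depend on $h_0$ and $A$. Fix $z\in\mathfrak F(u)\cap B_{1/8}$. Translate, rotate and divide by $Q(z)$, so that $z=0$, $Q(0)=1$ and $\nabla u(0)=e_n$. By (1.3), $|\nabla u-e_n|\le C|x|^{3/4}$. Since $u$ is $C^1$, near $0$ it satisfies in $\Omega^+(u)$

$$F(x,D^2u)=\tilde f(x):=\frac{f(x)}{\mathcal H(x,\nabla u(x))},\qquad|\tilde f(x)-\tilde f(0)|\le C|x|^\gamma.$$

We use the partial hodograph transform of [KN]. The map $x\mapsto(x',u(x))$ is a $C^1$ diffeomorphism from a neighborhood of $0$ in $\overline{\Omega^+(u)}$ onto a closed half-ball of universal radius. Define $w$ on that half-ball by

$$u(y',y_n-w(y))=y_n.$$

The free boundary is $x_n=-w(x',0)$, and $\nabla u=(\nabla'w,1)/(1-w_n)$. Hence $|\nabla w|\le C|y|^{3/4}$ and $|w|\le C|y|^{7/4}$. Let $b=\nabla'Q(0)$. Since $\gamma<\frac12$, the Bernoulli condition gives

$$w_n=1-\frac{\sqrt{1+|\nabla'w|^2}}{Q(y',-w)}=b\cdot y'+O(|y|^{1+\gamma})\quad\text{on }\{y_n=0\}.$$

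Let $\psi$ touch $w$ from below at an interior point $y_0$. Define a $C^2$ function $\phi$ locally by $\phi(y',y_n-\psi(y))=y_n$. Since $u_n>0$, it touches $u$ from below. Differentiating twice gives

$$J^TD^2\phi\,J=\frac{D^2\psi}{1-\psi_n},\qquad J=I-e_n\otimes\nabla\psi.$$

As $\nabla\psi(y_0)=\nabla w(y_0)$, we get $\|D^2\phi-D^2\psi\|\le C|y_0|^{3/4}\|D^2\psi\|$ at the contact points. Therefore

$$F(0,D^2\psi)-\tilde f(0)\le C|y_0|^\gamma(1+\|D^2\psi\|)\quad\text{at }y_0.$$

The symmetric inequality holds for contact from above.

Choose a bounded $t$ so that $P_0=(b\cdot y')y_n+ty_n^2$ satisfies $F(0,D^2P_0)=\tilde f(0)$. Put $G(X)=F(0,D^2P_0+X)-\tilde f(0)$. Then

$$w-P_0\in\mathcal S(G;C\rho^\gamma,\infty)\ \text{ in }B_\rho^+,\qquad|(w-P_0)_n|\le C\rho^{1+\gamma}\ \text{ on }\Upsilon_\rho.$$

By (2.2), Lemma 5.2 applies to $(w-P_0)(s\,\cdot)$ for a small $s$ independent of $z$.

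Thus, in $B_\rho(z)$, the free boundary lies within $C\rho^{2+\gamma}$ of a tangent quadric with bounded coefficients. In the original coordinates, this quadric is near $z$ the graph of a function with bounded $C^3$ norm. The Taylor polynomial of that function approximates $\varphi$ at $z'$ to order $2+\gamma$, uniformly in $z$. Campanato's characterization completes the proof. ∎

For Theorem 1.3 we need a Liouville theorem for operators that are not homogeneous. We call $(x\cdot e)^+$, $|e|=1$, a *half-plane solution*.

**Lemma 6.1 (Liouville theorem).** *Every $U\in\mathcal L_L$ is a half-plane solution.*

*Proof.* We may assume that $L$ is exactly the Lipschitz constant of $\varphi$. The first two steps adapt arguments from [AC] and [BCN].

**Step 1: $|\nabla U|\le1$.** Let $s=\sup_{\Omega^+(U)}|\nabla U|$, and choose $x_k$ with $|\nabla U(x_k)|\to s$. Let $z_k$ be a free boundary point nearest to $x_k$, and put $\rho_k=|x_k-z_k|$. By Corollary 3.3, a subsequence of $U(z_k+\rho_k\,\cdot)/\rho_k$ converges to some $V\in\mathcal L_L$. The convergence is locally $C^1$ in $\Omega^+(V)$.

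Thus $|\nabla V|\le s$, and $\nabla V=se$ at some point of $\Omega^+(V)$, with $|e|=1$. By (K1) and the strong maximum principle, $\partial_eV\equiv s$ in the connected set $\Omega^+(V)$. Hence $V=s(x\cdot e)^+$, and $s=1$.

**Step 2: Monotonicity.** Let $\tau_n\ge L|\tau'|$, so that $\Omega^+(U)+\tau\subset\Omega^+(U)$. The function $w=(U-U(\cdot+\tau))^+$ is bounded and vanishes on the cone $\{x_n\le-L|x'|\}$. By (K1), $\mathscr P^+(D^2w)\ge0$ in $\mathbb R^n$. With $S=\sup w$, the weak Harnack inequality gives $cS\le\inf_{B_R}(S-w)$ for all $R$. Hence $S=0$ and $\partial_\tau U\ge0$. In other words,

$$|\nabla'U|\le LU_n,\qquad U_n\geq0.\tag{6.2}$$

An element of $\mathcal L_L$ whose gradient is everywhere a non-negative multiple of one vector depends on one variable. By (3.2), it is then a half-plane solution. This settles the case $L=0$. Assume from now on that $L>0$ and that $U$ is not a half-plane solution.

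**Step 3: A non-planar solution attaining the maximal slope.** Choose $z_k\in\mathfrak F(U)$ such that $\varphi$ is differentiable at $z_k'$ and $|\nabla\varphi(z'_k)|\to L$. We may assume that the inner normals at $z_k$ converge to some $\nu$. Then $|\nu'|=L\nu_n$.

Let $\bar\varepsilon$ be given by Theorem 1.1 for $\beta=\alpha_{n-1}/2$, and set

$$I_k=\{r>0:\ U(z_k+r\,\cdot)/r\text{ is $\bar\varepsilon$-flat in some direction}\}.$$

By Lemma 3.4, $I_k$ is non-empty. It is also bounded. Otherwise (6.1), applied at arbitrarily large scales, would show that $U$ is a half-plane solution. Choose $r_k\in I_k$ with $2r_k\notin I_k$.

Along a subsequence, $U(z_k+r_k\,\cdot)/r_k\to V\in\mathcal L_L$. Since $2r_k\notin I_k$, the last assertion of Lemma 3.2 shows that $V$ is not a half-plane solution. On the other hand, $V$ is $\bar\varepsilon$-flat. So $\mathfrak F(V)$ is $C^1$ in $B_{1/4}$, and $V$ is $C^1$ up to it. The expansions (6.1) at the origin pass to the limit and give $\nabla V(0)=\nu$.

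Let $\tau=(-\nu'/|\nu'|,L)$. Then $\tau\cdot\nu=0$, and $\partial_\tau V\ge0$ by Step 2. If $\partial_\tau V\equiv0$, then (6.2) for $V$ forces $\nabla V$ to be a non-negative multiple of $\nu$ everywhere, which is excluded. By the strong maximum principle, $\partial_\tau V>0$ in $\Omega^+(V)$.

**Step 4: A boundary maximum principle.** For small $t>0$, let $w^t=(V(\cdot+t\tau)-V)/t\ge0$. This function is in the Pucci class in $\Omega^+(V)$, and it is $C^1$ up to $\mathfrak F(V)$ near $0$. At free boundary points near $0$ we have $|\nabla V|=1$, while Step 1 gives $|\nabla V+t\nabla w^t|\le1$. Therefore

$$\nabla V\cdot\nabla w^t\le0\quad\text{on }\mathfrak F(V)\text{ near }0.\tag{6.3}$$

Set

$$y=\rho\nu,\qquad D=\{\rho/2<|x-y|<2\rho\},\qquad W=|x-y|^{-m}-(2\rho)^{-m}.$$

On $\mathfrak F(V)\cap D$ we have $(y-x)\cdot\nabla V(x)=\rho+o(\rho)$. Fix $\rho$ so small that $\nabla V\cdot\nabla W>0$ there and $\overline{B_{\rho/2}(y)}\subset\Omega^+(V)$. By Step 3, there is $c>0$ such that $w^t\ge cW$ on $\partial B_{\rho/2}(y)$ for all small $t$.

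A negative minimum of $w^t-cW$ over $\overline D\cap\overline{\Omega^+(V)}$ cannot lie on $\partial D$. It cannot lie in $\Omega^+(V)$, because $\mathscr P^-(D^2W)>0$. It cannot lie on $\mathfrak F(V)$, where the inner normal derivative is negative by (6.3). Hence $w^t(0)\ge cW(0)>0$. Letting $t\to0$ gives $\tau\cdot\nu>0$, a contradiction. ∎

**Proof of Theorem 1.3.** In case (a), Corollary 3.3 and Lemma 6.1 show that some sequence $u_{r_k}$, $r_k\to0$, satisfies (3.1) and converges to a half-plane solution. By Lemma 3.2, $u_r$ is $\bar\varepsilon$-flat for arbitrarily small $r$. In case (b), the same holds by Lemma 3.4.

Condition (A2) holds with $h_0=h(\frac12)$. The remaining hypotheses of Theorem 1.1 hold for small $r$, because $r\sup|f|$, $r^\beta[Q]_{C^{0,\beta}}$ and $\Theta_F(B_r)$ tend to zero. ∎

## 7. Optimality of the results

Let $X'$ be the upper left $(n-1)\times(n-1)$ block of $X$. Suppose that $G\in\mathcal E_{n-1}$, $G(D^2g)=0$ and $t>0$. Define

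$$u=(x_n+tg(x'))^+,\qquad F(X)=tG(X'/t)+\lambda X_{nn},\qquad Q=\sqrt{1+t^2|\nabla g|^2}.\tag{7.1}$$

Then $F\in\mathcal E_n$, and $u$ solves (1.1) with $f=0$. To check (F1), restrict the test function to the horizontal plane and to the vertical line through the contact point. Condition (F2) holds because $g\in C^1$. The free boundary is linear in $t$, whereas $Q-1$ is quadratic in $t$.

**Proof of Theorem 1.4(a).** Suppose that the statement fails for some $\varepsilon$ and $N$. We derive an interior $C^{1,\beta}$ estimate for all of $\mathcal E_{n-1}$, which contradicts $\beta>\alpha_{n-1}$. Constants may depend on $\varepsilon$ and $N$.

**Step 1.** Let $g\in C^{1,\beta}_{\rm loc}(B_2')$ solve $G(D^2g)=0$, with $|g|\le1$. Put $A=[\nabla g]_{C^{0,\beta}(B'_1)}$. The function $\hat g=g-g(0)-\nabla g(0)\cdot x'$ has universally bounded $C^1$ norm in $B'_1$. Apply (7.1) to $\hat g$ with $t=c(1+A)^{-1/2}$. Then $u$ is $Cc$-flat, $Q(0)=1$, and $[Q]_{C^{0,\beta}}\le Ct^2A\le Cc^2$. So (1.2) holds for small $c=c(\varepsilon)$, and

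$$[\nabla g]_{C^{0,\beta}(B'_{1/2})}\le\frac Nc(1+A)^{1/2}\le\frac A{32}+C.\tag{7.2}$$

**Step 2.** We absorb $A$ as in [Si]. Let $g\in C^{1,\beta}_{\rm loc}(B_3')$ be a solution with $|g|\le1$, and put

$$S=\sup\big\{\rho^{1+\beta}[\nabla g]_{C^{0,\beta}(B'_\rho(x))}:\ B'_{2\rho}(x)\subset B'_2\big\}<\infty.$$

For such a ball and $y\in B'_\rho(x)$, apply (7.2) to $g(y+\rho\,\cdot/4)$. This gives

$$\rho^{1+\beta}[\nabla g]_{C^{0,\beta}(B'_{\rho/8}(y))}\le S/2+C.$$

Pairs of points at distance at least $\rho/8$ are controlled by the interior gradient bound. Hence $S\le S/2+C$, and $[\nabla g]_{C^{0,\beta}(B'_1)}\le C$.

**Step 3.** We remove the assumption $g\in C^{1,\beta}_{\rm loc}$ by a cut-off of the kind introduced by Krylov [Kr]. Let $g\in C(\overline{B_3'})$ be any solution with $|g|\le1$. Put

$$G_k=\max\{G,\mathscr P^+-k\}\in\mathcal E_{n-1},$$

and solve $G_k(D^2g_k)=0$ in $B'_3$ with $g_k=g$ on the boundary. Then $|g_k|\le1$ and $0\le\mathscr P^+(D^2g_k)\le k$. Since $\mathscr P^+$ is convex, Lemma 2.4 gives $g_k\in C^{1,\beta}_{\rm loc}$. So Step 2 applies to $g_k$, with a constant independent of $k$.

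As $G_k\to G$ locally uniformly, (K1) and stability give $g_k\to g$. Thus $[\nabla g]_{C^{0,\beta}(B'_1)}\le C$. Scaling and covering now give $\beta\le\alpha_{n-1}$. ∎

**Proof of Theorem 1.4(b).** It suffices to treat $n=6$. Further variables are added by including the corresponding terms $\lambda X_{ii}$ in the operator.

Let $P_5$ be the Cartan isoparametric cubic in $\mathbb R^5$. It satisfies $|\nabla P_5|=3|x'|^2$. By [NTV] for $\sigma=1$, and [NV, Theorem 1.1] for $\sigma<1$, the function

$$g=P_5(x')/|x'|^{2-\sigma}$$

is a viscosity solution in $B_1'$ of a uniformly elliptic equation $G(D^2g)=0$. Since $g$ is odd, we may replace $G$ by $\frac12(G(M)-G(-M))$ and assume $G(0)=0$.

The function $g$ is homogeneous of degree $1+\sigma$. By Euler's identity, a critical point $x'\ne0$ of $g$ would be a zero of $P_5$, and hence a critical point of $P_5$. So there is none. Since $D^2g\,x'=\sigma\nabla g$, it follows that $\|D^2g\|\ge c|x'|^{\sigma-1}$.

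We now correct (7.1) to obtain $Q\equiv1$. Take $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. Put $q=(1+|\nabla g|^2)^{-1/2}-1$ and

$$E=(x_n+g)\,q\,\chi(x_n/|x'|),\qquad\Phi=x_n+g+E,\qquad u=\Phi^+.$$

The function $E$, extended by zero to $x'=0$, is smooth away from the origin. It satisfies $|D^jE|\le C|x|^{1+2\sigma-j}$ for $j\le3$. Near the origin, therefore, $\Phi$ is $C^1$ and $\{\Phi>0\}=\{x_n>-g\}$. On the boundary of this set $\chi=1$, so $|\nabla\Phi|=(1+q)\sqrt{1+|\nabla g|^2}=1$.

Let $F_0(X)=G(X')+\lambda X_{nn}$. Near the origin, in the cone $\{|x_n|<|x'|\}$, we have

$$|F_0(D^2\Phi)|\le C|x|^{2\sigma-1},\qquad\|D^2\Phi\|\ge c|x|^{\sigma-1},\qquad|D^3\Phi|\le C|x|^{\sigma-2}.$$

Define $\vartheta=-F_0(D^2\Phi)/\|D^2\Phi\|$ in this cone, and $\vartheta=0$ elsewhere. Both $E$ and $\vartheta$ vanish near every point $x\ne0$ outside the cone. So $\vartheta$ is locally Lipschitz away from the origin, with $|\vartheta|\le C|x|^\sigma$ and $|\nabla\vartheta|\le C/|x|$. These two bounds give $\vartheta\in C^{0,\sigma/(1+\sigma)}$.

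The operator

$$F(x,X)=F_0(X)+\vartheta(x)\|X\|$$

is therefore uniformly elliptic near $0$ and has Hölder coefficients. The equation $F(x,D^2\Phi)=0$ holds classically in the cone. At the other points $x\ne0$ it holds in the viscosity sense, as in (7.1). Thus $u$ solves (1.1) with $f=0$ and $Q=1$.

The free boundary is the graph of $-g$. This function is non-zero, odd, homogeneous of degree $1+\sigma$ and smooth away from $0$, so it has exactly the stated regularity. ∎

## Appendix. Equations that hold where the gradient is bounded

We use the one-sided $W^{2,\epsilon}$ estimate [CC, Lemma 7.8] in the following form. Let $0\le w\le1$ and $\mathscr M^-(D^2w)\le1$ in $B_{3/4}$. There is a universal $T$ such that, for all $x\in B_{1/4}$ outside a set of measure at most $\frac14|B_{1/4}|$, some vector $p$ satisfies

$$w(y)\ge w(x)+p\cdot(y-x)-T|y-x|^2\quad\text{for all }y\in B_{1/2}.\tag{A.1}$$

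Taking $y=x+p/(4|p|)$ shows that $|p|\le4+T$.

**Proof of Lemma 2.3.** Replacing $v$ by $1-v$ if necessary, we may assume that $v\ge\frac12$ on at least half of $B_{1/4}$. Let $K_0=8+T$ and

$$w(x)=\inf_{y\in B_1}\{v(y)+K_0|x-y|\}.$$

Then $0\le w\le v$, and $w$ is $K_0$-Lipschitz. For $x\in B_{3/4}$, the infimum is attained at some $y\in B_1$. A test function touching $w$ from below at $x$ has gradient of length at most $K_0$, and a translate of it touches $v$ from below at $y$. By (2.1), $\mathscr M^-(D^2w)\le\delta_0$ in $B_{3/4}$.

If $w(x)<v(x)$, then $y\ne x$, and $w$ decreases at rate $K_0$ along the segment from $x$ to $y$. This is incompatible with (A.1), since $|p|<K_0$. So $w=v$ wherever (A.1) holds. It follows that $w\ge\frac12$ on at least a quarter of $B_{1/4}$. For small $\delta_0$, the weak Harnack inequality gives $v\ge w\ge c-C\delta_0\ge c_0$ in $B_{1/4}$. ∎

**Proof of Lemma 2.4.** We follow Caffarelli's iteration [CC, Chapter 8]. Choose $\sigma'>\sigma$ such that solutions of the homogeneous equations in the given class satisfy a $C^{1,\sigma'}$ estimate with constant $C_0$. Fix $r\le\frac14$ with $C_0r^{1+\sigma'}\le\frac12r^{1+\sigma}$ and $r^\sigma\le\frac12$.

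We claim that, for small $\delta$ and large $K$, there is an affine $\ell$ with

$$|\nabla\ell|\le C_0,\qquad|v-\ell|\le r^{1+\sigma}\ \text{ in }B_r.$$

Otherwise there are counterexamples $v_k\in\mathcal S(G_k;1/k,k)$. By (2.2), Lemma 2.3 can be iterated around each point of $B_{1/2}$ down to radii of order $1/k$. Hence $|v_k(x)-v_k(y)|\le C(|x-y|+1/k)^\theta$ in $B_{1/2}$. The same argument works on every compact subset of $B_1$. So a subsequence converges locally uniformly to a solution of a homogeneous equation in the same class. The tangent plane of this solution at $0$ satisfies the claim for large $k$, a contradiction.

We may assume $K\ge2C_0$. By (2.2), the function $(v-\ell)(r\,\cdot)/r^{1+\sigma}$ then satisfies the same hypotheses as $v$, with a rescaled operator. Iteration gives a $C^{1,\sigma}$ expansion at $0$ with universal bounds. After doubling $K$, the same argument applies to $v(x+\cdot/2)$ for each $x\in B_{1/2}$. This proves the estimate. For the last assertion of the lemma, divide $v$ by $\|v\|_\infty+A/\delta$. ∎
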